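\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\emb}{emb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}[1]{\|#1\|}

\title{The Gan--Loh--Sudakov theorem beyond cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $n$-vertex graphs with maximum degree less than $D$, the number of cliques of any order at least three is maximized by taking as many disjoint copies of $K_D$ as possible, together with one clique on the remaining vertices. This was conjectured by Gan, Loh and Sudakov and proved by Chase. We show that the same graph maximizes the number of copies of any connected graph $H$ whose edges all lie in triangles, for every $n$, once $D$ is large in terms of $H$. We also determine all extremal graphs. The result covers almost every graph $H$, and every $H$ whose minimum degree exceeds half its order. It comes from a sharp homomorphism inequality that holds for all $D$.
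\end{abstract}

\section{Introduction}
\subsection{Problem and motivation}

How many copies of a fixed graph $H$ can an $n$-vertex graph contain if all of its degrees are less than $D$? In the terminology of Alon and Shikhelman \cite{AS}, this is the generalized Tur\'an problem for the star $K_{1,D}$. Write $n=aD+b$ with $0\le b<D$. The obvious candidate is the disjoint union $aK_D\sqcup K_b$. Following a question of Engbers and Galvin \cite{EG}, Gan, Loh and Sudakov \cite{GLS} conjectured that this graph is extremal for $H=K_t$ whenever $t\ge3$. They proved the case $a=1$ and reduced the conjecture to $t=3$, which Chase \cite{C} then settled. Chao and Dong \cite{CD} later gave one proof for all $t$. The case $b=0$ is immediate, so the difficulty lies entirely in the remainder.

Chakraborti and Loh \cite{CL} met an extremal structure of the same kind in a different local problem, that of minimizing the number of edges when every vertex must lie in a copy of $H$. They asked which graphs $H$ behave like cliques in their problem, and gave answers for dense regular graphs and for random graphs. Here we ask that question about the maximum degree problem which motivated their work.

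The known results for general $H$ concern the number of copies per vertex. Cambie, de Joannis de Verclos and Kang \cite{CJK} treated trees and asked about cycles, and Kirsch and Nir \cite{KN} treated graphs with a dominating vertex. The closest result is due to Lippner and Ortiz San Miguel \cite{LO}. They proved that if $H$ is connected and not bipartite, and $D$ is large, then $K_D$ has the most copies of $H$ per vertex. This solves the problem when $b=0$. For other $b$ it leaves a gap which can be a constant fraction of the answer when $a$ is bounded.

\subsection{Main results}

\begin{definition}
A graph $H$ is \textbf{good} if, for all sufficiently large $D$ and all $n=aD+b$ with $0\le b<D$, the graph $aK_D\sqcup K_b$ has the most copies of $H$ among $n$-vertex graphs with maximum degree less than $D$.
\end{definition}

\begin{definition}
A graph on at least three vertices is \textbf{triangle-connected} if it has a connected spanning subgraph in which every edge lies in a triangle.
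\end{definition}

Our main theorem, together with Chase's theorem for $K_3$, says that every triangle-connected graph is good.

\begin{theorem}\label{main}
Let $H$ be a triangle-connected graph on $h\ge4$ vertices. There is $D_0$ such that the following holds for all $D\ge D_0$ and all $n=aD+b$ with $0\le b<D$. Among $n$-vertex graphs with maximum degree less than $D$, those with the most copies of $H$ are exactly the graphs $aK_D\sqcup R$, where $R=K_b$ if $b\ge h$, and $R$ is any $b$-vertex graph if $b<h$.
\end{theorem}

\begin{remark}
Some lower bound on $D$ is needed. If $H$ is the octahedron and $D=5$, then $K_D$ contains no copy of $H$, although $H$ itself has maximum degree less than $D$.
\end{remark}

Some hypothesis on $H$ is needed too, and the one that suffices for $b=0$ is not enough.

\begin{proposition}\label{bad}
A connected graph on at least two vertices is not good if it has a bridge, is bipartite, or is a cycle of length at least four.
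\end{proposition}

The first two parts of the next corollary are counterparts of the theorems in \cite{CL} on dense graphs and random graphs.

\begin{corollary}\label{cor}
\mbox{}
\begin{enumerate}
\item Every $h$-vertex graph with minimum degree greater than $h/2$ is good. This fails for minimum degree $h/2$.
\item If $p\ge\sqrt{3\log h/h}$, then the random graph $G_{h,p}$ is good with probability tending to one as $h\to\infty$. In particular, almost all graphs are good.
\item A connected chordal graph on at least two vertices is good if and only if it has no bridge.
\end{enumerate}
\end{corollary}

Behind Theorem \ref{main} is an exact inequality with no condition on $D$. Let $G^\circ$ denote $G$ with a loop added at every vertex.

\begin{theorem}\label{homthm}
Let $H$ be a triangle-connected graph on $h$ vertices, and let $D\ge1$. If $G$ has $aD+b$ vertices, where $0\le b<D$, and maximum degree less than $D$, then
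\[
\hom(H,G^\circ)\le aD^h+b^h.
\]
Equality holds for $G=aK_D\sqcup K_b$.
\end{theorem}

Throughout, $G$ has $n=aD+b$ vertices and maximum degree less than $D$, and we put $\beta=b/D$ and $\lambda=1-\beta$. We write $u\sim v$ if $u$ and $v$ are adjacent or equal, and $N[v]=\{u:u\sim v\}$. Each vertex is given mass $1/D$. Thus a set $A$ has mass $\ms A=|A|/D$, and $\int$ stands for $\frac1D\sum$. Sets of ordered tuples carry the product mass. Define
\[
c(u,v)=\ms{N[u]\cap N[v]},\qquad t(v)=\int_{u\sim v}c(u,v),\qquad \tau=\max_v t(v).
\]
These quantities lie in $[0,1]$, because $\ms{N[v]}\le1$. Finally, $(x)_h=x(x-1)\cdots(x-h+1)$.

Sections \ref{books} and \ref{friends} prove Theorem \ref{homthm} for books and for friendship graphs, with real exponents and with a gain when $\tau<1$. Section \ref{entropy} reduces every triangle-connected graph to these two cases. Section \ref{tools} shows how to pass from an approximate clique to a $K_D$ component. Section \ref{proof} proves the remaining statements, and Section \ref{end} lists open problems.

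\section{Books}\label{books}

For real $m\ge2$, let $B_m(G)=\iint_{u\sim v}c(u,v)^m$. For integer $m$, this is the normalized number of homomorphisms to $G^\circ$ from the book of $m$ triangles sharing an edge.

Put $\Phi_h(x)=\lfloor x\rfloor+(x-\lfloor x\rfloor)^h$, so that $\Phi_h(n/D)=a+\beta^h$. The derivative of $\Phi_h$ has period one and increases on $(0,1)$. Hence $\Phi_h(x)-\Phi_h(x-d)\ge d^h$ for $0\le d\le1$.

We begin with the version of Chase's theorem for $G^\circ$. The argument is that of \cite{C,CD}.

\begin{lemma}\label{chase}
$\iint_{u\sim v}c(u,v)\le a+\beta^3$.
\end{lemma}

\begin{proof}
Call $(v_1,v_2,v_3)$ a triangle if $v_i\sim v_j$ for all $i,j$. The left side is the mass of all triangles. Let $T(x)$ be the mass of those meeting $N[x]$. Share each such triangle equally among its positions that lie in $N[x]$. By symmetry,
\[
\int_x T(x)=3\int_u\ \iiint_{x,v,w\in N[u]}\frac{\mathbf 1_{v\sim w}}{1+\mathbf 1_{x\sim v}+\mathbf 1_{x\sim w}}.
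\]
The values of the integrand at the three cyclic shifts of $(x,v,w)$ sum to $0$, $1$, $\frac12+\frac12$ or $\frac13+\frac13+\frac13$, according to the number of related pairs. So $\int T(x)\le\int\ms{N[u]}^3$, and some $x$ has $T(x)\le\ms{N[x]}^3$. Delete $N[x]$ and apply induction on $n$.
\end{proof}

Higher powers require a second inequality, which sees only the part of each codegree above $\beta$. Define
\[
W(u,v)=\mathbf 1_{u\sim v}\,\frac{(c(u,v)-\beta)_+}{\lambda},
\]
where $x_+=\max(x,0)$. Note that $W\le c$. The next lemma exploits the lack of room for $a+1$ disjoint sets of size $D$.

\begin{lemma}\label{rows}
If $a\ge1$, then any vertices $x_1,\dots,x_{a+1}$ satisfy $\int_v\max_i W(x_i,v)\le a$.
\end{lemma}

\begin{proof}
Enlarge each $N[x_i]$ to a set $X_i$ of exactly $D$ vertices, and let $j(w)$ be the number of indices $i$ with $w\in X_i$. Then $\sum_w(j(w)-1)=(a+1)D-n=D-b$. Let $Z$ consist of $D-b$ vertices with $j(w)\ge2$, or of all such vertices if there are fewer. In either case
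\[
\ms Z\le\lambda\qquad\text{and}\qquad\int_Z(j-1)\ge\lambda.
\]

Assign each $v$ at which the maximum is positive to one index attaining it. This gives disjoint sets $A_i\subseteq N[x_i]$. For $v\in A_i$,
\[
\lambda W(x_i,v)\le\lambda-\ms{X_i\setminus N[v]}\le\big(\lambda-\ms{Z\cap X_i}\big)+\ms{Z\cap N[v]}.
\]
The bracket is non-negative and $\ms{A_i}\le1$. Also $\int_v\ms{Z\cap N[v]}\le\ms Z$, by the degree bound. Integrating over $A_i$ and summing over $i$ gives
\[
\lambda\int_v\max_iW(x_i,v)\le(a+1)\lambda-\int_Zj+\ms Z\le a\lambda.\qedhere
\]
\end{proof}

A greedy choice turns this bound on $a+1$ rows of $W$ into a bound on all of $W$.

\begin{lemma}\label{greedy}
If $a\ge1$, then $\iint W\le a-\lambda(1-\tau)^2$.
\end{lemma}

\begin{proof}
Let $U_0=0$. For $i=1,\dots,a+1$, choose $x_i$ to maximize
\[
\rho_i=\int_v\big(W(x_i,v)-U_{i-1}(v)\big)_+,
\]
and put $U_i=\max(U_{i-1},W(x_i,\cdot))$ and $\Delta_i=U_i-U_{i-1}$. Then $\int\Delta_i=\rho_i$ and $\tau\ge\rho_1\ge\dots\ge\rho_{a+1}$. Lemma \ref{rows} says that
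\begin{equation}\label{last}
\rho_{a+1}\le\sum_{i=1}^a(1-\rho_i).
\end{equation}

For each vertex $u$, let $i(u)$ be the least $i\le a$ with $u\sim x_i$, or $a+1$ if there is none. We have
\begin{equation}\label{split}
W(u,v)\le\big(W(u,v)-U_{i(u)-1}(v)\big)_++\mathbf 1_{u\sim v}\sum_{i<i(u)}\Delta_i(v).
\end{equation}
For $i\le a$, the set $\{u:i(u)=i\}$ has mass at most one. So the first term of \eqref{split} integrates to at most
\[
\int_u\rho_{i(u)}\le\rho_1+\dots+\rho_a+\beta\rho_{a+1}.
\]

In the second term, $\Delta_i(v)$ is counted only for $u\in N[v]\setminus N[x_i]$. If $\Delta_i(v)>0$, this set has mass at most
\[
1-c(x_i,v)=\lambda\big(1-W(x_i,v)\big)\le\lambda\big(1-\Delta_i(v)\big).
\]
The support of $\Delta_i$ has mass at most one, so $\int\Delta_i^2\ge\rho_i^2$. Hence the second term integrates to at most $\lambda\sum_{i\le a}\rho_i(1-\rho_i)$. Using \eqref{last},
\[
\iint W\le\sum_{i=1}^a\big(\rho_i+\beta(1-\rho_i)+\lambda\rho_i(1-\rho_i)\big)=a-\lambda\sum_{i=1}^a(1-\rho_i)^2.
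\]
Since $\rho_1\le\tau$, the lemma follows.
\end{proof}

\begin{proposition}\label{bookprop}
If $a\ge1$ and $m\ge2$, then $B_m(G)\le a+\beta^{m+2}-\lambda^2(1-\tau)^2$.
\end{proposition}

\begin{proof}
The function $x^m$ lies below its piecewise linear interpolant at $0$, $\beta$ and $1$. So $c^m\le\beta^{m-1}c+(1-\beta^{m-1})W$ on pairs $u\sim v$. Apply Lemmas \ref{chase} and \ref{greedy}, and note that $1-\beta^{m-1}\ge\lambda$.
\end{proof}

\section{Friendship graphs}\label{friends}

For real $k\ge2$, let $F_k(G)=\int t(v)^k$. For integer $k$, this corresponds to $k$ triangles sharing a vertex. As in Lemma \ref{chase}, we shall delete a closed neighborhood, but now that of a vertex where $t$ is largest. This choice limits the effect of the deletion on the other vertices.

\begin{lemma}\label{damage}
Suppose that $t(x)=\tau\ge0.7$. Put
\[
S=N[x],\quad d=\ms S,\quad \eps=\frac1d-1,\quad\sigma=\frac{\tau}{d^2},\quad\mu=1-\sigma,
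\]
and let $t'$ denote the function $t$ of the graph $G-S$. Then $\eps+\mu\le0.3$, and
\[
\Lambda:=\frac1{d^3}\int_{v\notin S}\big(t(v)-t'(v)\big)\le\mu+\frac{\mu^2}{2\sigma}+5\eps\mu+2\eps^2-\frac{\mu^3}8.
\]
\end{lemma}

\begin{proof}
Both $\eps$ and $\mu$ are non-negative. Let $\nu=\eps+\mu$. We have
\[
1-\tau-\nu=\eps\big(\tau(1+1/d)-1\big)\ge0,
\]
so $\nu\le0.3$.

For the rest of this proof, divide the mass of every vertex by $d$. Now $S$ has mass one, every closed neighborhood has mass at most $1+\eps$, and the related pairs within any closed neighborhood have mass at most $\sigma$. Within $S$ they have mass exactly $\sigma$.

For $w\in S$, let $M_w=S\setminus N[w]$, and use the following notation.
\begin{itemize}
\item $m_w$ is the mass of $M_w$, and $R_w=\int_{z\in M_w}m_z$.
\item $I_w$ is the mass of the unrelated pairs in $M_w\times M_w$.
\item $A_w$ is the mass of the related pairs in $(N[w]\cap S)\times(N[w]\setminus S)$.
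\item $O_w$ is the mass of the related pairs in $(N[w]\setminus S)\times(N[w]\setminus S)$.
\end{itemize}
Double counting gives
\begin{equation}\label{ids}
\int_Sm_w=\mu,\qquad\int_SR_w=\int_Sm_w^2,\qquad\Lambda=\int_S(A_w+2O_w).
\end{equation}

Each $z\in S$ has neighbors outside $S$ of mass at most $m_z+\eps$. Therefore
\[
O_w\le(m_w+\eps)^2\qquad\text{and}\qquad A_w\le\int_{z\in S\setminus M_w}(m_z+\eps)\le\nu-R_w.
\]
The related pairs within $S$ that meet $M_w$ have mass $2m_w-2R_w-m_w^2+I_w$. By the choice of $x$, the set $N[w]$ has no more related pairs than $S$, and so
\[
2A_w+O_w\le2m_w-2R_w-m_w^2+I_w.
\]
Combining each of the two bounds involving $A_w$ with the bound on $O_w$, we obtain
\begin{equation}\label{two}
\begin{split}
A_w+2O_w\le{}& m_w-R_w+m_w^2+4\eps m_w+2\eps^2\\
&+\min\big\{I_w/2,\ \nu-m_w(1-m_w)\big\}.
\end{split}
\end{equation}

Let $\kappa=1-3\nu/4\ge0.775$, and note that $\kappa(1-\kappa)\ge\nu/2$. We claim that the minimum in \eqref{two} is at most $m_w\nu/(2\kappa)$. Since $I_w\le\min(m_w^2,\nu)$, this holds if $m_w\le\nu/\kappa$ or $m_w\ge\kappa$. For the values in between, consider the convex function
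\[
m\longmapsto\nu-m(1-m)-\frac{m\nu}{2\kappa}.
\]
At $m=\kappa$ it equals $\nu/2-\kappa(1-\kappa)\le0$, and at $m=\nu/\kappa$ it equals $\nu/\kappa^2$ times that number. This proves the claim.

Integrating \eqref{two} and using \eqref{ids} gives $\Lambda\le\mu+4\eps\mu+2\eps^2+\mu\nu/(2\kappa)$. Finally, $\sigma-\kappa=(3\eps-\mu)/4$ and $\sigma\ge0.7$, so
\[
\frac{\mu\nu}{2\kappa}-\frac{\mu^2}{2\sigma}=\eps\mu\Big(\frac1{2\kappa}+\frac{3\mu}{8\kappa\sigma}\Big)-\frac{\mu^3}{8\kappa\sigma}\le\eps\mu-\frac{\mu^3}8.\qedhere
\]
\end{proof}

\begin{proposition}\label{friendprop}
Let $k\ge2$ be real and $h=2k+1$. Then $F_k(G)\le a+\beta^h$. If $a\ge1$, then moreover
\[
F_k(G)\le a+\beta^h-\frac{\lambda^2(1-\tau)^3}{80}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. If $a=0$, then $t\le\beta^2$ and the result is clear. Let $a\ge1$.

\medskip
\noindent\emph{\textbf{Case 1: $\boldsymbol{\tau^k\le(1+\beta^{2k})/2}$.}} Here
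\[
F_k(G)\le\frac{(a+\beta)(1+\beta^{2k})}2=a+\beta^h-\frac{(a-\beta)(1-\beta^{2k})}2\le a+\beta^h-\frac{\lambda^2}2.
\]

\noindent\emph{\textbf{Case 2: $\boldsymbol{\tau^k>(1+\beta^{2k})/2}$.}} Now $\tau>2^{-1/2}>0.7$, and $\sqrt\tau>(1+\beta)/2$ by convexity. Take the notation of Lemma \ref{damage}. Since $t^k-t'^k\le k\tau^{k-1}(t-t')$,
\[
F_k(G)-F_k(G-S)\le d^h\big(\sigma^k+k\sigma^{k-1}\Lambda\big).
\]
As $k\ge2$, Taylor's theorem gives $1=(\sigma+\mu)^k\ge\sigma^k+k\sigma^{k-1}\mu+\frac k2\sigma^{k-2}\mu^2$. So Lemma \ref{damage} yields
\begin{equation}\label{loss}
F_k(G)-F_k(G-S)\le d^h+d^h\sigma^{k-1}\big(5k\eps\mu+2k\eps^2-\mu^3/4\big).
\end{equation}

We compare this with the change in $\Phi_h$. Since $d\ge\sqrt\tau>\beta$,
\begin{align*}
\Phi_h(n/D)-\Phi_h(n/D-d)&=1+\beta^h-(\beta+1-d)^h\\
&\ge d^h+h(1-d)\big(d^{2k}-\beta^{2k}\big)\\
&=d^h+h\eps d^h\big(1-(\beta/d)^{2k}\big).
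\end{align*}
The inequality holds because $(d+s)^{2k}-(\beta+s)^{2k}$ increases with $s\in[0,1-d]$.

From $\beta<2\sqrt\tau-1$ we get $\beta/d\le2\sqrt\sigma-1-\eps\le\sqrt\sigma-\eps$. As $2\sqrt\sigma-\eps\ge1$, it follows that $(\beta/d)^2\le\sigma-\eps$. Thus
\[
1-(\beta/d)^{2k}\ge1-\sigma^{k-1}(\sigma-\eps)\ge\sigma^{k-1}(k\mu+\eps).
\]
Because $h=2k+1\ge5$, the change in $\Phi_h$ exceeds the right side of \eqref{loss} by at least $d^h\sigma^{k-1}(\eps^2+\mu^3/4)$.

Now $d^h\sigma^{k-1}\ge d\tau^k\ge0.4$. Also $1-\tau\le\mu+2\eps$, so either $\mu\ge(1-\tau)/2$ or $\eps\ge(1-\tau)/4$. The excess is therefore at least $(1-\tau)^3/80$. The induction hypothesis $F_k(G-S)\le\Phi_h(n/D-d)$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{homthm}}\label{entropy}

Sidorenko \cite{S} showed that, among trees of a given order, the star has the most homomorphisms to any graph. The next lemma is an analogue in which triangles replace edges. Two triangles can share a vertex or an edge, so there are two kinds of star.

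\begin{lemma}\label{reduce}
If $H$ is triangle-connected and has $h\ge5$ vertices, then
\[
D^{-h}\hom(H,G^\circ)\le\max\big\{F_{(h-1)/2}(G),\,B_{h-2}(G)\big\}.
\]
\end{lemma}

\begin{proof}
We may assume that every edge of $H$ lies in a triangle. Let $L$ be the logarithm of the right side, and let $\phi$ be a uniformly random homomorphism from $H$ to $G^\circ$. For $U\subseteq V(H)$, let $\eta(U)$ be the Shannon entropy of $\phi|_U$ minus $|U|\log D$. Write $\eta(U'\mid U)=\eta(U\cup U')-\eta(U)$. Our aim is to show that $\eta(V(H))\le L$.

Let $uvw$ be a triangle of $H$. Then
\[
\eta(vw\mid u)\le\mathbb E\log t(\phi(u)),\qquad\eta(w\mid uv)\le\mathbb E\log c(\phi(u),\phi(v)).
\]
Jensen's inequality gives $\eta(U)+\mathbb E\log g(\phi|_U)\le\log\int g$ for every non-negative function $g$. Hence
\[
\eta(u)+\frac{h-1}2\,\eta(vw\mid u)\le L,\qquad\eta(uv)+(h-2)\,\eta(w\mid uv)\le L.
\]
Among all vertices and edges of $H$, regarded as vertex sets, choose $U_0$ to maximize $\alpha=(L-\eta(U_0))/(h-|U_0|)$. Then every triangle satisfies $\eta(vw\mid u)\le2\alpha$ and $\eta(w\mid uv)\le\alpha$.

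Now grow a set $U$, starting from $U_0$. While $U\ne V(H)$, take an edge leaving $U$, take a triangle containing it, and add the one or two new vertices of that triangle. Conditioning does not increase entropy, so $\eta(U)$ grows by at most $\alpha$ per added vertex. In the end, $\eta(V(H))\le\eta(U_0)+(h-|U_0|)\alpha=L$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{homthm}}]
The case $a=0$ is trivial, and $h=3$ is Lemma \ref{chase}. If $h=4$, then $H$ contains the book with two pages, so $D^{-4}\hom(H,G^\circ)\le B_2(G)$. Together with Lemma \ref{reduce} and Propositions \ref{bookprop} and \ref{friendprop}, this shows that for all $h\ge4$ and $a\ge1$,
\begin{equation}\label{stable}
D^{-h}\hom(H,G^\circ)\le a+\beta^h-\frac{(1-\beta)^2(1-\tau)^3}{80}.
\end{equation}
This is stronger than required.
\end{proof}

\section{Tools for proving Theorem \ref{main}}\label{tools}

Copies and homomorphisms differ in lower order terms, and these terms matter for an exact result. In this section, $H$ is any fixed connected graph that is bridgeless, not bipartite and not a cycle. It has $h$ vertices and $e\ge h+1$ edges. Let $\emb(G)$ be the number of embeddings (injective homomorphisms) of $H$ in $G$, and put
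\[
f(n)=\emb(aK_D\sqcup K_b)=a(D)_h+(b)_h.
\]

\begin{definition}
The graph $G$ is \textbf{critical} if $a\ge1$ and every set $S\subseteq V(G)$ meets the images of at least $f(n)-f(n-|S|)$ embeddings.
\end{definition}

We consider sequences of graphs with $D\to\infty$, with no bound on $a$. We often use the following observation. Once some vertices of $H$ have been placed, the others can be placed one by one with at most $D$ choices each.

\begin{lemma}\label{inside}
Let $C$ be a set of $(1+o(1))D$ vertices, each with at most $\delta D$ non-neighbors in $C$. If $C$ has $M$ ordered pairs of distinct non-adjacent vertices, then
\[
\emb(G[C])\le(|C|)_h-\big(e-O(\delta)-o(1)\big)MD^{h-2},
\]
where the implied constant depends only on $H$.
\end{lemma}

\begin{proof}
A given edge of $H$ is sent to a non-edge by $M(|C|-2)_{h-2}$ injections into $C$. Two given edges are both sent to non-edges by $O(\delta MD^{h-2})$ injections. Apply the Bonferroni inequality.
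\end{proof}

\begin{lemma}\label{first}
Fix $\gamma>0$. If $G$ is critical, $\beta\le1-\gamma$ and $\tau=1-o(1)$, then $G$ has a $K_D$ component for large $D$.
\end{lemma}

\begin{proof}
Put $\theta=\beta^{h-1}\le1-\gamma$, and fix $\delta>0$ small in terms of $H$. Take $x$ with $t(x)=\tau$. The set $N[x]$ has $(1-o(1))D$ vertices, spans $o(D^2)$ non-edges, and has $o(D^2)$ edges leaving it. Therefore
\[
C=\{v:c(x,v)\ge1-\delta\}
\]
differs from $N[x]$ in $o(D)$ vertices. Write $|C|=D-k$, where $k=o(D)$ may be negative.

Each $u\in C$ has $m_u\le2\delta D$ non-neighbors in $C$. By the degree bound, it has $y_u\le k+m_u\le3\delta D$ neighbors outside $C$. Each $v\notin C$ has $p_vD$ neighbors in $C$, where $p_v\le1-\delta/2$. Put
\[
\mu=\frac1D\sum_{u\in C}m_u,\qquad P=\sum_{v\notin C}p_v=\frac1D\sum_{u\in C}y_u,\qquad\xi=k+\mu-P.
\]
Then $\mu,P=o(D)$. Also $\xi\ge0$, since $DP\le k(D-k)+D\mu$.

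Let $J=\{v\notin C:p_v>0.6(1-\theta)\}$, so that $|J|=O(P)$. We test criticality on $S=C\cup J$. For an embedding $\phi$, let $\partial$ be the set of vertices of $H$ that are mapped outside $C$ but have a neighbor mapped into $C$.

\medskip
\noindent\textbf{Embeddings inside $\boldsymbol C$.} By Lemma \ref{inside}, their number is at most
\[
(D)_h-\big(hk+(e-O(\delta))\mu-o(|k|+\mu)\big)D^{h-1}.
\]

\noindent\textbf{Embeddings with $\boldsymbol{|\partial|\ge2}$.} These use two edges leaving $C$ with distinct outer ends. Their number is therefore
\[
O\Big((DP)^2D^{h-4}+D^{h-3}\sum_{u\in C}y_u^2\Big).
\]
Since $\sum y_u^2\le\sum y_u(k+m_u)\le|k|DP+3\delta D^2\mu$, this is $(o(P)+O(\delta)\mu)D^{h-1}$.

\medskip
\noindent\textbf{Other embeddings meeting $\boldsymbol S$.} Either $|\partial|=1$, or the image avoids $C$ and meets $J$. In both cases some $w\in V(H)$ is mapped to a vertex $v\notin C$, and each component of $H-w$ is mapped wholly inside or wholly outside $C$. Moreover, we can choose $w$ so that either $v\in J$ or some component is mapped inside $C$.

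Let $H-w$ have $j_w$ components. Each contains at least two neighbors of $w$, because $H$ is bridgeless. So a component of order $s$ can be placed inside $C$ in at most $p_v^2D^s$ ways, and outside $C$ in at most $(1-p_v)^2D^s$ ways. The pair $(w,v)$ thus accounts for at most $(p_v^2+(1-p_v)^2)D^{h-1}$ embeddings if $v\in J$, and at most $j_wp_v^2D^{h-1}$ if $v\notin J$. The sum $\sum_wj_w$ equals $h-1$ plus the number of blocks of $H$. Each block has at least three vertices, so this sum is at most $3h/2$.

For $v\notin S$, we have $\frac32p_v^2\le(1-\theta)p_v-0.1\gamma p_v$. For $v\in J$, we have
\[
\theta+(1-\theta)p_v-p_v^2-(1-p_v)^2=(1-p_v)(2p_v-1+\theta)\ge0.1\gamma\delta.
\]
Hence the number of embeddings of this third kind is at most
\[
\big(\theta|J|+(1-\theta)P-0.1\gamma\delta P\big)hD^{h-1}.
\]

\noindent\textbf{Comparison with $\boldsymbol f$.} We have $|S|=D+z$, where $z=|J|-k=o(D)$. The increments of $f$ are $f(i+1)-f(i)=h\,(i\bmod D)_{h-1}$. It follows that
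\[
f(n)-f(n-|S|)\ge(D)_h+\big(\theta z-o(|z|)\big)hD^{h-1}.
\]
Indeed, the residues involved are all $b+o(D)$ unless $z>b$, and in that case $\theta=o(1)$ and the bound follows from the monotonicity of $f$.

Subtract this from the sum of the three counts, and divide by $hD^{h-1}$. Since $G$ is critical and $k=\xi-\mu+P$, we obtain
\[
0\le-(1-\theta)\xi-\Big(\frac eh-1+\theta-O(\delta)\Big)\mu-0.1\gamma\delta P+o(\xi+\mu+P).
\]
As $e>h$ and $\delta$ is small, this forces $\xi=\mu=P=0$ for large $D$. Then $k=0$, and $C$ is a $K_D$ component.
\end{proof}

When $\beta$ tends to one, the first order gain in this proof disappears, and we must look at second order terms.

\begin{lemma}\label{second}
If $G$ is critical and $\beta=1-o(1)$, then $G$ has a $K_D$ component for large $D$.
\end{lemma}

\begin{proof}
All estimates below are uniform over the vertices of $G$.

\medskip
\noindent\textbf{A partition into approximate cliques.} Each vertex $v$ lies in at least $h(b-1)_{h-1}=(1-o(1))hD^{h-1}$ embeddings. So each vertex of $H$ is mapped to $v$ by $(1-o(1))D^{h-1}$ of them.

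We claim that $t(v)=1-o(1)$. This is immediate if $H$ has a triangle. In general, let $H$ have a cycle of odd length $L$, and define $g_1=\mathbf 1_{N[v]}$ and $g_{j+1}(u)=\int_{z\sim u}g_j(z)$. The operator taking $g_j$ to $g_{j+1}$ is a contraction in $L^2$, so every $g_j$ has norm at most one. Counting closed walks from $v$ gives $\int g_jg_{L-j}=1-o(1)$. Thus $g_j\approx g_{L-j}$, meaning that the difference has norm $o(1)$. The case $j=(L-1)/2$ and the contraction give $g_{L-1}\approx g_L$. Hence $g_1\approx g_{L-1}\approx g_L\approx g_2$, and $t(v)=\int g_1g_2=1-o(1)$.

So every closed neighborhood has $(1-o(1))D$ vertices, spans $o(D^2)$ non-edges, and has $o(D^2)$ edges leaving it. Counting the pairs between $N[v]\cap N[u]$ and $N[v]\setminus N[u]$ shows that $c(u,v)$ is always $o(1)$ or $1-o(1)$. Therefore $c(u,v)>1/2$ is an equivalence relation, and the class of $v$ differs from $N[v]$ in $o(D)$ vertices.

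Let the classes be $C_1,\dots,C_p$, with $|C_i|=D-k_i$. A vertex $v\in C_i$ has $m_v$ non-neighbors in $C_i$ and $y_v\le k_i+m_v$ neighbors outside it. The numbers $k_i$, $m_v$ and $y_v$ are all $o(D)$. Put
\[
x_i=\max(k_i,0),\qquad M_i=\sum_{v\in C_i}m_v,\qquad\ell_i=\sum_{v\in C_i}y_v\le Dx_i+M_i,
\]
and let $X=\sum x_i$, $M=\sum M_i$ and $Y=\sum_vy_v^2$.

\medskip
\noindent\textbf{Embeddings within a class.} If $k_i<0$, then $M_i\ge|k_i|D$, and so $(|C_i|)_h\le(D)_h+(h+o(1))M_iD^{h-2}$. Since $e\ge h+1$, Lemma \ref{inside} gives, for either sign of $k_i$,
\[
\emb(G[C_i])\le(D-x_i)_h-(1-o(1))M_iD^{h-2}.
\]

\noindent\textbf{Embeddings meeting several classes.} Since $H$ is bridgeless, we can reach all its vertices from a single one by adding ears. An ear is a path or cycle with old ends and at least one interior vertex, all interior vertices being new. Take a shortest cycle as the first ear. This cycle is induced and $H$ is not a cycle, so there are at least two ears. Their lengths $L_j$ satisfy $\sum(L_j-1)=h-1$, and therefore
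\[
\Gamma:=\sum_j\binom{L_j}2<\binom h2.
\]

Given an embedding that meets several classes, consider the first ear that leaves the class $C_i$ of the initial vertex. It has two edges with exactly one end in $C_i$. A given pair of edges arises in this way for at most $YD^{h-3}$ embeddings if the edges share a vertex. If they are disjoint, the bound is $\sum_i\ell_i^2D^{h-4}\le(1+o(1))YD^{h-3}$, by the Cauchy--Schwarz inequality. Criticality with $S=V(G)$ now gives
\begin{equation}\label{total}
f(n)\le\sum_i(D-x_i)_h-(1-o(1))MD^{h-2}+(\Gamma+o(1))YD^{h-3}.
\end{equation}

\noindent\textbf{Comparison with $\boldsymbol f$.} We first show that $X=o(D)$. Let $\omega=(D-1)_{h-1}$. We have $f(n)=n\omega-o(D^h)$ and
\[
(D-x_i)_h=(D-x_i)\omega-(h-1+o(1))x_iD^{h-1}.
\]
Also $\sum(D-x_i)\le n$ and $Y\le o(D)(DX+M)$. Substituting these into \eqref{total} gives $X=o(D)$.

Next put $Q=\sum_ix_i(X-x_i)=X^2-\sum x_i^2$. Since $\ell_i\le\sum_{j\ne i}\ell_j\le D(X-x_i)+M$,
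\[
Y\le\sum_ix_i\ell_i+\sum_vm_vy_v\le DQ+o(D)M.
\]
Moreover, $f(n)\ge f(pD-X)=(p-1)(D)_h+(D-X)_h$. On $[0,X]$, the polynomial $x\mapsto(D-x)_h$ has second derivative $(h(h-1)+o(1))D^{h-2}$. Consequently
\[
f(n)-\sum_i(D-x_i)_h\ge\Big(\binom h2-o(1)\Big)QD^{h-2}.
\]
Now \eqref{total} gives $\big(\binom h2-\Gamma-o(1)\big)Q+(1-o(1))M\le0$, and so $Q=M=0$. Thus every class is a clique, and at most one class has fewer than $D$ vertices. Since $n\ge D$, some class is a copy of $K_D$, which is a component by the degree bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
\subsection{Completing the proof}

Deleting edges of $H$ does not decrease $\emb(G)$, and does not change it for the graphs listed in the theorem. So we may assume that $H$ is connected and that all its edges lie in triangles. As $h\ge4$, the results of Section \ref{tools} apply.

The listed graphs have exactly $f(n)$ embeddings. Suppose that for arbitrarily large $D$ there is an unlisted graph $G$ with $\emb(G)\ge f(n)$. For each such $D$, take one with $n$ as small as possible. Clearly $a\ge1$. By minimality, every smaller graph $G'$ with maximum degree less than $D$ has $\emb(G')\le f(|V(G')|)$, so $G$ is critical. Also, $G$ has no $K_D$ component, since deleting it would leave a smaller counterexample.

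Pass to a subsequence along which $\beta$ converges and $a$ is either constant or tends to infinity. By Lemma \ref{second}, the limit of $\beta$ is less than one. We have
\[
D^{-h}\hom(H,G^\circ)\ge D^{-h}f(n)\ge a+\beta^h-O(a/D).
\]
If $a$ is constant, then \eqref{stable} gives $\tau\to1$. If $a\to\infty$, we use instead that $H$ is connected and has a triangle. This gives $D^{-h}\hom(H,G^\circ)\le(a+\beta)\tau$, and again $\tau\to1$. In both cases Lemma \ref{first} supplies a $K_D$ component, a contradiction. \qed

\subsection{Graphs that are not good}

\begin{proof}[\textbf{Proof of Proposition \ref{bad}}]
Suppose that $H$ has a bridge. Let $n=2D-2$, and join two copies of $K_{D-1}$ by a perfect matching. Sending the bridge to a matching edge shows that this graph has $2(D-1)_h+\Omega(D^{h-1})$ embeddings. On the other hand, $f(n)=2(D-1)_h+O(D^{h-2})$.

Suppose that $H$ is bipartite and bridgeless, so that its parts have sizes $p,q\ge2$. The number of embeddings per vertex in $K_{D-1,D-1}$ is $(D-1)_q(D-2)_{p-1}$, which exceeds the value $(D-1)_{h-1}$ for $K_D$ (see also \cite{LO}). So we may take $n=2D(D-1)$.

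Finally, let $H$ be a cycle of length $h\ge5$. Let $D$ be odd and $n=D+1$, and delete a perfect matching from $K_n$. By inclusion--exclusion, a random injection into this graph is an embedding with probability
\[
1-\frac hD+\frac{h(h-3)}{2D(D-2)}-O(D^{-3}),
\]
where the error term is absent if $h=5$. For $K_D\sqcup K_1$ the probability is $1-\frac hD+\frac h{D(D+1)}$, which is smaller when $D$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
In the first part, any two vertices have a common neighbor, so the graph is triangle-connected. The graph $K_{h/2,h/2}$ shows sharpness. In the second part, the expected number of pairs with no common neighbor is at most $h^2\exp(-p^2(h-2))=o(1)$. For the third part, every edge of a chordal graph is a bridge or lies in a triangle.
\end{proof}

\section{Concluding remarks}\label{end}

\begin{itemize}
\item We have not classified all good graphs. We conjecture that Proposition \ref{bad} lists every obstruction for connected graphs. This would imply that every $3$-connected non-bipartite graph is good. Section \ref{tools} already applies in this generality, so what is missing is an analogue of \eqref{stable} for graphs that are not triangle-connected.
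\item We have not estimated $D_0$ in Theorem \ref{main}. How fast must it grow with $h$?
\item For connected bipartite $H$ with a cycle and for large $D$, the best component is $K_{D-1,D-1}$ \cite{LO}. It would be interesting to find the best arrangement of the leftover vertices.
\item Chakraborti and Chen \cite{CC} solved the clique problem when the number of edges is fixed instead of the number of vertices. One can ask which graphs $H$ have the same extremal graphs in that setting.
\end{itemize}

\end{document}
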